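\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\g}{\mathbf g}
\newcommand{\s}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{The order of the low moments of irreducible characters of $U(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verreault and Xu proved that $\E|\tr(\Sym^kU_N)|\to0$ as $\min(N,k)\to\infty$, where $U_N$ is a Haar unitary matrix. We determine the order of magnitude of every moment below the second for every irreducible character of $U(N)$, up to constants depending only on the moment and on the Durfee size of the highest weight. Each arm and each leg of the Young diagram contributes its own logarithm, with exponent $-1/4$. Both the upper and the lower bound hold with no relation between $N$ and the size of the weight.
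\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Harper \cite{Harper} showed that sums of random multiplicative functions have better than square-root cancellation, and he found the order of their low moments. Soundararajan and Zaman \cite{SZ} did the same for the coefficients $A(k)$ of $\exp(\sum_jX(j)z^j/\sqrt j)$, where the $X(j)$ are independent standard complex Gaussians. They proved that $\E|A(k)|\asymp(\log k)^{-1/4}$, although $\E|A(k)|^2=1$.

For fixed $k$, the variable $A(k)$ is the limit in law of $\tr(\Sym^kU_N)$, with $U_N$ Haar distributed on $U(N)$. These traces model character sums twisted by the M\"obius function. Answering a conjecture of Wang and Xu \cite{WX}, Verreault and Xu \cite{VX} proved that
\begin{equation}\label{eq:VX}
\E|\tr(\Sym^kU_N)|\longrightarrow0\qquad\text{as }\min(N,k)\to\infty.
\end{equation}
Every irreducible character has second moment one, so one can ask how much cancellation each of them has. We answer this with a product formula.

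\subsection{Main result}
Let $\chi_\lambda$ be the irreducible character of $U(N)$ with highest weight $\lambda_1\ge\dots\ge\lambda_N$, where $\lambda_i\in\Z$. Put
\[
I=\{0,\dots,N-1\},\qquad S=\{\lambda_i+N-i:1\le i\le N\}.
\]
We call the elements of $S\setminus I$ \emph{particles}, those of $I\setminus S$ \emph{holes}, and both kinds \emph{defects}. The \emph{depth} $\delta(s)$ of an integer $s$ is its distance to $I$ if $s\notin I$, and its distance to $\Z\setminus I$ if $s\in I$. Set
\[
T(s)=\log\big(2+\min(\delta(s),N)\big).
\]
Norms of functions on $U(N)$ are taken with respect to Haar probability.

\begin{theorem}\label{thm:main}
Let $d\ge0$ and $0<q<2$. For every $N\ge1$ and every highest weight $\lambda$ with $|S\setminus I|=d$,
\[
\|\chi_\lambda\|_q\asymp_{d,q}\prod_{s\in S\triangle I}T(s)^{-1/4}.
\]
\end{theorem}

If $\lambda$ is a partition, then $d$ is the side of its Durfee square. In terms of the Frobenius coordinates $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, the particles are $N+a_i$ and the holes are $N-1-b_i$. We obtain the following.

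\begin{corollary}
For every partition $\lambda$ with at most $N$ parts,
\[
\E|s_\lambda(U_N)|\asymp_d\prod_{i=1}^d\Big(\log\big(2+\min(a_i,N)\big)\,\log\big(2+\min(b_i,N-b_i)\big)\Big)^{-1/4}.
\]
If $\lambda$ has $r$ parts, this is $\asymp_r\prod_{i\le r}\big(\log(2+\min(\lambda_i,N))\big)^{-1/4}$.
\end{corollary}

The case $r=1$ gives the exact rate in \eqref{eq:VX}. For a rectangle with $r$ rows of length $k$, the order is $(\log\min(N,k))^{-r/4}$, so every positive multiple of Harper's exponent occurs. We do not determine how the constants depend on $d$.

\subsection{Connections with multiplicative chaos}
The closest earlier results concern a single row or column. Besides \cite{SZ,VX}, Najnudel, Paquette and Simm \cite{NPS} studied $A(k)$ and the exterior powers. Atherfold and Najnudel \cite{AN} found the limit law of $(\log k)^{1/4}A(k)$ and transferred it to exterior powers when $k\sqrt{\log k}\log\log k=o(N)$. We know of no earlier determination of the order for characters with several deep defects.

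An idea of \cite{VX} is our starting point: weighting Haar measure by $|\tr\Sym^k|^2$ shifts the low traces as though one independent eigenvalue had been added. In general, each defect $s$ acts as a positive or negative point charge on the traces of order below about $e^{T(s)}$. For the upper bound we use the barrier method of \cite{Harper,SZ}, in which each charge costs a ballot probability $T(s)^{-1/2}$.

For the lower bound we correlate $\chi_\lambda$ with a test function. We build it by inserting barriers into an integral formula for $\chi_\lambda$, as one does for chaos integrals in \cite{Harper,SZ}. The main difficulty is to bound its high moments when the depths are comparable to $N$ or larger. A Mayer expansion reduces these moments to second moments that can be computed.

\section{Notation and preliminaries}

\subsection{Antisymmetric functions and traces}
Integrals over powers of the unit circle $\T$ use normalized Lebesgue measure. For any finite $S\subset\Z$, of cardinality $n$, put
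\[
\psi_S(x)=n!^{-1/2}\det(x_i^s)_{i\le n,\,s\in S},\qquad d\nu_S=|\psi_S|^2dx,
\]
and write $\E_S$ for expectation under $\nu_S$. Defects are always taken relative to $I$, even when $n\ne N$. We put $\ep(s)=1$ for $s\notin I$ and $\ep(s)=-1$ for $s\in I$. By Weyl's formulas, $\nu_I$ is the eigenvalue law of $U_N$ and $\chi_\lambda=\psi_S/\psi_I$.

The traces are $p_j=\sum_ix_i^j$ for $j\ne0$, and $p=(p_j)$. A \emph{trace polynomial} is a polynomial in $p$. Its \emph{weight} is its degree when $p_j$ is given degree $|j|$. The Gaussian counterpart of $p$ is $\g$, with $g_j=\sqrt jX(j)$ and $g_{-j}=\overline{g_j}$ for $j\ge1$. Given $z\in\T^r$ and signs $\ep_1,\dots,\ep_r$, define
\[
v(z)_j=\sum_{i\le r}\ep_iz_i^j,\qquad \Lambda(z)=\max\Big(1,\ \max_{i\ne i'}\log\frac1{|z_i-z_{i'}|}\Big).
\]
For $y\in\T$ and an integer $u\ge0$, put $Y_u(y;p)=\Re\sum_{1\le j<e^u}p_j\bar y^j/j$. For $w\in\T$, Taylor expansion and partial summation give, respectively,
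\begin{equation}\label{eq:block}
\sum_{e^{u-1}\le j<e^u}\frac{w^j}j=1+O(e^{-u}+e^u|1-w|),\qquad
\sum_{e^{u-1}\le j<e^u}\frac{w^j}j\ll\frac{e^{-u}}{|1-w|}.
\end{equation}
In particular $\ep_iY_u(z_i;v(z))=u+O_r(\Lambda(z))$.

\begin{lemma}\label{lem:szego}
If $S$ has $\kappa$ defects and $f$ is real and Lipschitz on $\T$, then
\[
\E_S\exp\Big(\sum_if(x_i)\Big)\le\exp\Big(N\hat f(0)+\sum_{j\ge1}j|\hat f(j)|^2+\kappa\|f\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
The left side is the Gram determinant of $(z^s)_{s\in S}$ in $L^2(e^f)$. For $S=I$, this determinant divided by $e^{N\hat f(0)}$ increases with $N$ to $\exp\sum_{j\ge1}j|\hat f(j)|^2$, by the strong Szeg\H o theorem \cite[Chapter 6]{Simon}. Adding a monomial multiplies the determinant by its squared distance to the span of the others, which lies between $e^{-\|f\|_\infty}$ and $e^{\|f\|_\infty}$.
\end{proof}

Call a law of $p$ \emph{tame} if it comes from some $\nu_S$ with $O(1)$ defects, possibly after replacing all traces beyond some order by independent $g_j$ and translating by some $v(z)$ with $O(1)$ points. By Lemma \ref{lem:szego}, every real linear form satisfies, under a tame law,
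\begin{equation}\label{eq:tame}
\Big\|\sum_jf_jp_j\Big\|_n\ll\sum_j|f_j|+\Big(n\sum_j|j||f_j|^2\Big)^{1/2}\qquad(n\ge1).
\end{equation}

\subsection{Exact moment comparison}
We use the standard fermionic operators \cite{MJD}. Regard all the $\psi_S$ as an orthonormal family. Let $c_s^+$ insert the column $(x_i^s)$ at the front of the determinant, and let $c_s^-$ be its adjoint. These operators anticommute, except that $c_s^+c_s^-+c_s^-c_s^+=1$. Multiplication by $p_j$ equals $\sum_sc^+_{s+j}c_s^-$, so $[p_j,c_s^\ep]=\ep c^\ep_{s+\ep j}$. Let $\HH_b$ be the span of the $\psi_S$ whose defects all have depth at most $b$. Then $p_j\HH_b\subset\HH_{b+|j|}$.

Fix signs $\ep_1,\dots,\ep_r$. For $\s\in\Z^r$ put $e_\s(z)=\prod_iz_i^{\ep_is_i}$ and $c_\s=c_{s_1}^{\ep_1}\cdots c_{s_r}^{\ep_r}$. For a Laurent polynomial $\Psi=\sum e_\s\Psi_\s$ with vector coefficients, put $c[\Psi]=\sum c_\s\Psi_\s$. The commutation rule gives, for every trace polynomial $\Phi$,
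\begin{equation}\label{eq:commute}
\Phi(p)\,c[\Psi]=c[\Phi(p+v(z))\Psi].
\end{equation}
We call a function of $z$ \emph{symmetric} if it is invariant under the permutations that preserve the signs.

\begin{lemma}\label{lem:deep}
Suppose that $\Psi,\Psi'$ have coefficients in $\HH_b$, and that every $\s$ occurring in them satisfies $\ep(s_i)=\ep_i$ and $\delta(s_i)>b$ for all $i$. Then $\|c[\Psi]\|^2\le r!\int\|\Psi(z)\|^2dz$. If also $\Psi=e_\s\Theta$ and $\Psi'=e_\s\Theta'$, where $\s$ enumerates a set $F$ and $\Theta,\Theta'$ are symmetric, then
\[
\langle c[\Psi],c[\Psi']\rangle=\int\langle\Theta(z),\Theta'(z)\rangle\rho_F(z)\,dz,\qquad\rho_F=|\psi_{F\setminus I}|^2\otimes|\psi_{F\cap I}|^2.
\]
Here $\rho_F$ is a probability density bounded by $r!$.
\end{lemma}

\begin{proof}
The adjoint of each $c_{s_i}^{\ep_i}$ that occurs vanishes on $\HH_b$. Hence $\langle c_\s\psi,c_{\s'}\psi'\rangle=\det(\one_{s_i=s'_k})\langle\psi,\psi'\rangle$ for $\psi,\psi'\in\HH_b$. By Parseval's identity,
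\[
\langle c[\Psi],c[\Psi']\rangle=\sum_\pi\operatorname{sgn}(\pi)\int\langle\Psi(z),\Psi'(\pi z)\rangle\,dz,
\]
where $\pi$ runs over the sign-preserving permutations. The first claim follows by Cauchy--Schwarz, and the second by symmetrizing the integrand.
\end{proof}

The next lemma handles shallow defects. For $\psi=\psi'=\psi_I$, part (a) is the moment identity of Diaconis and Shahshahani \cite{DS} in a smaller range.

\begin{lemma}\label{lem:shallow}
Let $N$ be large and $b\le N/20$, and let $\Phi$ have weight at most $N/20$.

\textup{(a)} If $\psi,\psi'\in\HH_b$ and $m>2b$, then $\langle\Phi\psi,\psi'\rangle$ is unchanged when the $p_j$ with $|j|\ge m$ in $\Phi$ are replaced by $g_j$ and averaged out.

\textup{(b)} Let $\psi_S\in\HH_b$ have $\kappa$ defects, and let $\Phi$ involve only $|j|<m$. Let $\eta=\sum_{|j|\ge m}f_jp_j$ be real, with $|f_j|\le1/|j|$. If $k\ge2$ and $\eta^k\Phi$ has weight at most $N/20$, then
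\[
\E_S[\eta^k\Phi]=(k-1)\sum_j|j||f_j|^2\,\E_S[\eta^{k-2}\Phi]+O\big(\sqrt{\kappa/m}\,\|\eta^{k-1}\Phi\|_{L^2(\nu_S)}\big).
\]
\end{lemma}

\begin{proof}
For $0<j\le N/20$ put $\mathsf a_j=\sum_{s<N/2}c^+_{s+j}c_s^-$ and $\mathsf a_{-j}=\sum_{s\ge N/2}c_s^+c^-_{s+j}$. Then $p_j=\mathsf a_j+\mathsf a_{-j}^*$ for both signs of $j$. For $j>0$ and $|k|\le N/20$,
\[
[\mathsf a_j,p_k]=\sum_s(\one_{s+k<N/2}-\one_{s<N/2})\,c^+_{s+j+k}c_s^-.
\]
All the sites involved are occupied in $\HH_{N/10}$, so this commutator acts there as $|j|\one_{k=-j}$. The same computation applies to $j<0$. Consequently
\begin{equation}\label{eq:stein}
\langle p_j\Phi\psi,\psi'\rangle=|j|\Big\langle\frac{\partial\Phi}{\partial p_{-j}}\psi,\psi'\Big\rangle+\langle\Phi\mathsf a_j\psi,\psi'\rangle+\langle\Phi\psi,\mathsf a_{-j}\psi'\rangle.
\end{equation}
If $|j|>2b$, then $\mathsf a_j$ vanishes on $\HH_b$, and \eqref{eq:stein} becomes Gaussian integration by parts. This proves (a) by induction on the degree.

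Each nonzero term of $\mathsf a_j\psi_S$ moves a particle or fills a hole, so $\|\mathsf a_j\psi_S\|^2\le\kappa$. These vectors have different total degrees and are therefore orthogonal. Thus $\|\sum f_j\mathsf a_j\psi_S\|^2\ll\kappa/m$, and (b) follows from \eqref{eq:stein} applied to $\eta^{k-1}\Phi$.
\end{proof}

\subsection{Polynomial approximation}
Fix an even probability density $\vartheta$ supported in $[-1,1]$ with $\|\vartheta^{(k)}\|_1\le(Ck^2)^k$, such as a multiple of $\exp(-1/(1-x^2))$. For a Borel set $E\subset\mathbb R^m$ put $\phi_E=\one_E*\vartheta^{\otimes m}$.

\begin{lemma}\label{lem:approx}
For every large integer $R\ge m$ there is a real polynomial $\tilde\phi_E$ of degree less than $R^{11}$ with the following property. If a random variable $X^*\ge0$ satisfies $\|X^*\|_n\le R^2\sqrt n$ for all $n\ge1$, then
\[
\Big\|\sup_{|x|_1\le X^*}|\phi_E(x)-\tilde\phi_E(x)|\Big\|_n\ll_ne^{-R}.
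\]
\end{lemma}

\begin{proof}
Jackson's inequality \cite{Ach} gives a real function $\vartheta_R$ with spectrum in $[-R^3,R^3]$ and $\|\vartheta-\vartheta_R\|_1\ll R^{-3R}\|\vartheta^{(R)}\|_1\le(C/R)^R$. So $\one_E*\vartheta_R^{\otimes m}$ is uniformly within $e^{-R}$ of $\phi_E$. Let $\tilde\phi_E$ be its Taylor polynomial of degree $D-1$ at $0$, where $D=R^{11}$. By Bernstein's inequality the remainder is at most $2(R^3|x|_1)^D/D!$. At $|x|_1=X^*$, this has $L^n$ norm at most $2(e\sqrt{n/R})^D$.
\end{proof}

\subsection{Gaussian walks}
We quote two ballot estimates. If $B_k$ is a sum of $k$ independent centered Gaussians with variances in $[1/20,20]$, and $x\ge1$, then by \cite[Lemma 2.3]{SZ}, which is due to Harper,
\begin{equation}\label{eq:ballot}
\mathbb P(B_k\le x+2\log k\text{ for all }k\le n)\ll\min(1,x/\sqrt n).
\end{equation}
For Brownian motion, Uchiyama's integral test for moving boundaries \cite{Uch} gives
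\begin{equation}\label{eq:uch}
\mathbb P(B(u)\le1-2u^{1/4}\text{ for all }u\le t)\gg(1+t)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:walk}
Let $z\in\T^r$, put $\Lambda=\Lambda(z)$, and let $u_1<\dots<u_n$ be positive integers. Define $G_k^i=\ep_i\sum_{h\le k}(Y_{u_h}-Y_{u_h-1})(z_i;\g)$.

\textup{(a)} For $x_1,\dots,x_r\ge1$,
\[
\E\prod_{i\le r}\Big[\one\{G_k^i\le x_i+2\log k\text{ for all }k\le n\}\Big(1+\frac{(G_n^i)^2}n\Big)\Big]\ll_r\Lambda^{3r}\prod_{i\le r}\min\Big(1,\frac{x_i}{\sqrt n}\Big).
\]

\textup{(b)} If $u_1-\Lambda$ is large in terms of $r$, and $x\ge2$, then
\[
\mathbb P\big(G_k^i\le x-k^{1/4}\text{ and }G_n^i\le-\sqrt n-2\text{ for all }i,k\big)\gg_r\min(1,x/\sqrt n)^r.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the vector of increments at time $u$ has covariance $\frac12\mathrm{Id}+O(e^{\Lambda-u})$. For $u\ge\Lambda+C_r$, split it into a vector with independent coordinates of variance in $[1/4,1]$ and an independent Gaussian remainder with covariance $O(e^{\Lambda-u})$. For smaller $u$, regard the whole increment as a remainder. Then $|G_k^i-B_k^i|\le R$, where the $B^i$ are independent walks that are idle for the first $k_0\ll\Lambda$ steps, $R$ is independent of them, and each fixed $L^h$ norm of $R$ is $O(\Lambda)$.

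Part (a) is trivial if $n\le2k_0$. Otherwise condition on $R$, and let $\tau$ be the first $k$ with $B_k^i>x_i+R+2\log k$. By \eqref{eq:ballot}, $\mathbb P(\tau>k_0+k)\ll\min(1,x'/\sqrt k)$ with $x'=x_i+R+\Lambda$. Optional stopping gives
\[
\E[(B_n^i)^2;\tau>n]\le\E(B^i_{\tau\wedge n})^2\ll n\min(1,x'/\sqrt n).
\]
Multiplying over $i$ and averaging over $R$ proves (a).

In (b) we have $k_0=0$ and $\mathbb P(R\le1)\ge1/2$. Embed $B^i$ in a Brownian motion and rescale \eqref{eq:uch} by the spatial factor $x-1$. This shows that $B^i_k\le x-1-k^{1/4}$ for all $k\le n$ with probability $\gg\min(1,x/\sqrt n)$. The event $B_n^i\le-\sqrt n-3$ has probability $\gg1$. Both events are decreasing in the increments, so they are positively correlated by Harris's inequality.
\end{proof}

\section{Proof of the upper bound}

\subsection{The barrier}
Put
\[
\BB_t(p)=\max_{1\le u\le t}\ \max_{y\in\T}\big(|Y_u(y;p)|-u-2\log u\big).
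\]
Lemma \ref{lem:szego} gives $\E_I\int e^{2|Y_u|}dy\ll e^u$. If $\max|Y_u|=h\ge1$, then Bernstein's inequality gives $|Y_u|\ge h-1$ on an arc of length $e^{-u}/h$. Hence $\nu_I(\max|Y_u|>h)\ll he^{2u-2h}$. Summing over $u$, we get
\begin{equation}\label{eq:haar}
\nu_I(\BB_t>A)\ll e^{-A}\qquad(A\ge1).
\end{equation}

To estimate the complementary event under $\nu_S$ by induction, we allow some fixed charges $z\in\T^r$. Define
\[
J(S,z,t,A)=\E_S\big[\one\{\BB_t(p+v(z))\le A\}\,w_t\big],\qquad w_t=\prod_{i\le r}\big(1+Y_t(z_i;p)^2/t\big).
\]

\begin{proposition}\label{prop:upper}
Let $S$ have $\kappa$ defects, let $A\ge1$, and let $1\le t\le(\log N)/200$ be an integer. With constants depending only on $\kappa$ and $r$,
\[
J(S,z,t,A)\ll(A+\Lambda(z))^{O(1)}\,t^{-r/2}\prod_{s\in S\triangle I}\min(t,T(s))^{-1/2}.
\]
\end{proposition}

\begin{proof}
For bounded $t$ this follows from \eqref{eq:tame}, so let $t$ be large and put $m=e^t$. Apply Lemma \ref{lem:approx}, with $R=\lceil m^2\rceil$, to the set $\{\BB_t(p+v(z))\le A+\frac12\}$ in the coordinates $(m\Re p_j,m\Im p_j)_{1\le j<m}$. We obtain a real trace polynomial $\Pi_t$ of weight $O(m^{23})$ such that
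\begin{equation}\label{eq:sandwich}
\one\{\BB_t(p+v(z))\le A\}-\varepsilon\le\Pi_t\le\one\{\BB_t(p+v(z))\le A+1\}+\varepsilon,
\end{equation}
where $\|\varepsilon\|_n\ll_ne^{-m}$ under every tame law. Additive errors of size $e^{-ct}$ are acceptable. We use induction on $\kappa$. Let $T$ be the largest $T(s)$ over the defects, with $T=1$ if there are none.

\emph{Case 1: $t\le T/100$.} Let $\ell=e^T-2$ be the largest value of $\min(\delta(s),N)$. Some interval of length $\ell/(\kappa+1)$ in $(0,\ell)$ contains no depth of a defect. Let $F\ne\emptyset$ consist of the defects beyond this gap, and put $S_0=S\triangle F$. The weight of $\Pi_tw_t$ is less than half the gap, so \eqref{eq:commute} and Lemma \ref{lem:deep} give
\[
\E_S[\Pi_tw_t]=\int\E_{S_0}[(\Pi_tw_t)(p+v(y))]\,\rho_F(y)\,dy.
\]
Since $Y_t(z_i;v(y))\ll\Lambda(z,y)$, we deduce from \eqref{eq:sandwich} that
\[
J(S,z,t,A)\ll\int\Lambda(z,y)^{2r}J(S_0,(z,y),t,A+1)\,dy+e^{-t}.
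\]
The induction hypothesis now applies, and $\int\Lambda(z,y)^Cdy\ll_C\Lambda(z)^C$.

\emph{Case 2: $T/100<t\le4T+4$.} All depths are now at most $\sqrt N$. Put $t_0=\lfloor T/100\rfloor\asymp t$ and $\eta_i=(Y_t-Y_{t_0})(z_i;p)$. We discard the barrier after time $t_0$ and use $w_t\ll w_{t_0}(1+\sum_i\eta_i^{2r}/t^r)$. Repeated use of Lemma \ref{lem:shallow}(b), with $\Phi=\Pi_{t_0}w_{t_0}$, gives
\[
J(S,z,t,A)\ll J(S,z,t_0,A+1)+t^{O(1)}e^{-t_0/2}.
\]
Case 1 applies to the right side.

\emph{Case 3: $t>4T+4$.} Put $t_0=\lceil T\rceil+1\le t/2$. By \eqref{eq:sandwich} and Lemma \ref{lem:shallow}(a), we may replace the traces of order at least $e^{t_0}$ by independent Gaussians, at the cost of changing $A$ to $A+1$. Condition on the other traces, and write $h_i=|Y_{t_0}(z_i;p)|$. The barrier at $z_i$ implies the event in Lemma \ref{lem:walk}(a) for the times $t_0+1,\dots,t$, with $x_i\ll A+\Lambda(z)+h_i+\log t_0$. Also
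\[
\Big(1+\frac{h_i^2}t\Big)\min\Big(1,\frac{x_i}{\sqrt t}\Big)\le\frac{x_i}{\sqrt t}+\frac{h_i^2}t\ll(A+\Lambda(z))\sqrt{\frac{t_0}t}\Big(1+\frac{h_i^2}{t_0}\Big).
\]
Therefore $J(S,z,t,A)\ll(A+\Lambda(z))^{O(1)}(t_0/t)^{r/2}J(S,z,t_0,A+1)+e^{-t}$, and the time $t_0$ has already been treated.
\end{proof}

\subsection{Completion of the upper bound}
We may assume that $N$ is large, since $\|\chi_\lambda\|_q\le1$. Take $r=0$ and $t=\lfloor(\log N)/200\rfloor$. Proposition \ref{prop:upper} gives $\nu_S(\BB_t\le A)\ll A^{O(1)}\prod_sT(s)^{-1/2}$. By H\"older's inequality,
\[
\E_I[|\chi_\lambda|^q\one_E]\le\nu_S(E)^{q/2}\nu_I(E)^{1-q/2}.
\]
Apply this to $\{\BB_t\le1\}$ and to $\{A<\BB_t\le A+1\}$ for $A=1,2,\dots$, and sum using \eqref{eq:haar}. This proves the upper bound in Theorem \ref{thm:main}.

\section{Proof of the lower bound}

\subsection{Clusters and weights}
It suffices to treat $q=3/2$. Larger $q$ follow by monotonicity, and smaller $q$ by H\"older's inequality and the upper bound at $q=7/4$. It is also enough to show that every sequence of pairs $(N,S)$, with $d$ fixed, has a subsequence along which the lower bound holds. From now on, constants may depend on the sequence.

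The Laurent polynomial $N!\psi_S\psi_I$ is nonzero and has integer coefficients, so $\|\chi_\lambda\|_1=\int|\psi_S\psi_I|\ge1/N!$. We may therefore assume that $N\to\infty$. Label the defects and pass to a subsequence along which their signs are constant, each depth is bounded or tends to infinity, and all the ratios
\[
\frac{T(s)-T(s')}{\log T(s)},\qquad\frac{\log(\delta(s)/N)}{\log\log N}
\]
converge in $[-\infty,\infty]$. Put two defects of unbounded depth in the same \emph{cluster} if the first ratio is bounded. Denote the clusters by $F_1,\dots,F_L$, deepest first, and let $F_{L+1}$ be the set of defects of bounded depth. Call a particle \emph{remote} if the second ratio tends to $+\infty$. Remote particles belong to $F_1$.

For $l\le L$ put $T_l=\min_{F_l}T(s)$ and $t_l^+=\lfloor T_l-30\log T_l\rfloor$. For $l<L$ put $t_l^-=\lceil\max_{F_{l+1}}T(s)\rceil+2$, and let $t_L^-$ be a large constant integer. The windows $(t_l^-,t_l^+]$ are disjoint, their lengths $n_l$ tend to infinity, and for $u\le T_1$ they omit only $O(\log(2+u))$ integers from $[1,u]$.

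For a sign $\ep$, define $\phi_l^\ep(y;p)=\phi_E(X_1,\dots,X_{n_l})$, where
\[
X_k=\ep(Y_{t_l^-+k}-Y_{t_l^-})(y;p)-k,\qquad E=\big\{X_k\le\tfrac12(t_l^-)^{1/2}-k^{1/4}\text{ for all }k,\ X_{n_l}\le-\sqrt{n_l}\big\}.
\]
Put $\Phi_l^\ep=\prod_{l\le l'\le L}\phi_{l'}^\ep$. Let $W_u$ be the sum of the increments $Y_h-Y_{h-1}$ over the $h\le u$ in the windows $l,\dots,L$. For $u$ in window $l'$, the endpoint conditions of the earlier windows save at least $(t_{l'}^-)^{1/2}-O(1)$. It follows that
\begin{equation}\label{eq:support}
\Phi_l^\ep(y;p)\ne0\quad\Longrightarrow\quad\ep W_u(y;p)\le u-u^{1/4}+O(1)\quad(0\le u\le T_l).
\end{equation}

Lemma \ref{lem:approx} with $R=\lceil T_l^2\rceil$ gives an approximation $\tilde\Phi_l^\ep$. It is a trace polynomial and a Laurent polynomial in $y$, with weight and degree $O(e^{T_l}T_l^{-8})$. Under every tame law,
\begin{equation}\label{eq:error}
\Big\|\sup_y|\Phi_l^\ep(y;p)-\tilde\Phi_l^\ep(y;p)|\Big\|_n\ll_ne^{-T_l^2}.
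\end{equation}
Indeed, $\sup_y|Y_u|$ is at most twice the maximum over a grid of $O(e^u)$ points, so its $L^n$ norm is $O(u\sqrt n)$ by \eqref{eq:tame}.

Remote particles need an extra cutoff, which removes close pairs of eigenvalues. Let $K_M(y)=|M^{-1}\sum_{0\le j<M}y^j|^2$. Then $\int K_M=1/M$ and $0\le1-K_M(y)\le\min(1,M^2|1-y|^2)$. Put
\[
M_0=\lceil N(\log N)^{10d}\rceil,\qquad\varpi(y)=\phi_{(-\infty,13]}\Big(10\sum_{j\le N}K_{M_0}(y/x_j)\Big).
\]
Thus $\varpi(x_i)=1$ if $\sum_{j\ne i}K_{M_0}(x_i/x_j)\le0.2$, and $\varpi(x_i)=0$ if this sum is at least $0.4$. The argument of $\phi$ is an affine function of $p$. If there is a remote particle, the same reasoning gives a polynomial $\tilde\varpi$, of weight and degree $N(\log N)^{O(1)}$, which approximates $\varpi$ as in \eqref{eq:error} with $l=1$.

\subsection{The test function}
Let $Q(z)=\prod_{i\le N}(z-x_i)$, and define two complex measures on $\T$ by
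\[
\int f\,d\xi^+=\sum_i\frac{f(x_i)}{Q'(x_i)},\qquad\int f\,d\xi^-=\int f(w)Q(w)\,dw.
\]
Attach a variable $z_s$ with sign $\ep(s)$ to each defect. We also write $y_1,\dots,y_d$ for the particle variables and $w_1,\dots,w_d$ for the hole variables. Put $\mathcal C(z)=\det(1/(w_k-y_i))$ and $e(z)=\prod_sz_s^{\ep(s)s}$. Lagrange interpolation and Cramer's rule give, for any continuous $G$,
\begin{equation}\label{eq:lagrange}
\psi_I(x)\int G\,\mathcal C\prod_sd\xi^{\ep(s)}=\sum_{i_1,\dots,i_d\text{ distinct}}\int G(x_{i_1},\dots,x_{i_d},w)\,\psi_I(x\,|\,x_{i_k}\to w_k)\,dw.
\end{equation}
The last notation means that each $x_{i_k}$ is replaced by $w_k$. Suppose that $G=\sum G_\s(p)e_\s$, with all particle exponents outside $I$. By Laplace expansion, the right side is then, up to a fixed sign,
\[
V[G]:=\sum_\s G_\s(p)\,c_\s\psi_I,
\]
with the operators $c^+$ to the left of the operators $c^-$. For $G=e$ we get $\pm\psi_S$, which is Giambelli's formula.

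To cancel the poles of $\mathcal C$, let $\Omega=\prod_{i,k}\Omega_{ik}$. Here $\Omega_{ik}=|w_k-y_i|^2$ if the particle attached to $y_i$ has unbounded depth. Otherwise $\Omega_{ik}=1-y_i/w_k$ if it lies to the right of $I$, and $\Omega_{ik}=1-w_k/y_i$ if it lies to the left. Then $\Omega\mathcal C$ is a Laurent polynomial with bounded degree and coefficients. Define
\[
\Xi=\int e\,\Omega\,\mathcal C\prod_s\omega_s(z_s)\,d\xi^{\ep(s)}(z_s),\qquad
\omega_s=\begin{cases}1&\text{if }s\in F_{L+1},\\ \tilde\Phi_1^+\varpi&\text{if $s$ is remote},\\ \tilde\Phi_l^{\ep(s)}&\text{for all other }s\in F_l.\end{cases}
\]

\begin{proposition}\label{prop:corr}
We have $|\E_I[\Xi\overline{\chi_\lambda}]|\gg\prod_sT(s)^{-1/2}$.
\end{proposition}

\begin{proof}
We first treat the function $\Xi_0$ obtained by omitting $\varpi$. Order the operators by clusters, keeping $c^+$ to the left of $c^-$ within $F_{L+1}$. This changes only an overall sign, because a particle exponent can equal a hole exponent only within $F_{L+1}$.

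Write $z^l$ for the variables of $F_l$, and let $e^{\ge l}$ be the part of $e$ in $z^l,\dots,z^{L+1}$. For fixed $z^{<l}$, put $p'=p+v(z^{<l})$ and
\[
G_l=e^{\ge l}\,\Omega\prod_{s\in F_1\cup\dots\cup F_{l-1}}\Phi_l^{\ep(s)}(z_s;p')\prod_{l\le l'\le L}\ \prod_{s\in F_{l'}}\tilde\Phi_{l'}^{\ep(s)}(z_s;p'),\qquad A_l=\langle V[G_l],V[e^{\ge l}]\rangle.
\]
Here $V$ acts on the variables $z^{\ge l}$, and $\Phi_{L+1}^\ep=1$. We have $A_1=\pm\E_I[\Xi_0\overline{\chi_\lambda}]$. We claim that, uniformly in $z^{<l}$,
\begin{equation}\label{eq:recursion}
A_l=\int\pi_lA_{l+1}\,\rho_{F_l}\,dz^l+O(e^{-T_l}),\qquad\pi_l=\E\prod_{s\in F_1\cup\dots\cup F_l}\phi_l^{\ep(s)}(z_s;\g+v(z^{\le l})).
\end{equation}

To see this, first replace each $\Phi_l$ by $\tilde\Phi_l$. All weights, all changes of exponent and all depths in later clusters are $o(e^{T_l})$. So \eqref{eq:commute} and Lemma \ref{lem:deep} apply to the variables $z^l$. They produce the integral against $\rho_{F_l}$ and add $v(z^l)$ to $p'$. The remaining vectors $c_\s\psi_I$ lie in some $\HH_b$ with $2b<\exp(t_l^-)$. By Lemma \ref{lem:shallow}(a), we may replace the traces of window $l$ by Gaussians. Finally, change every $\tilde\Phi_l$ back to $\Phi_l=\phi_l\Phi_{l+1}$, and the Gaussian average factors out as $\pi_l$. There are $e^{O(T_l)}$ monomials, and each $c_\s\psi_I$ is zero or $\pm\psi_{S'}$ with at most $2d$ defects. Hence \eqref{eq:error} and H\"older's inequality bound the cost of both replacements by $e^{O(T_l)-T_l^2}$. This proves \eqref{eq:recursion}.

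In $A_{L+1}$, only the constant terms of the factors $1-(y_i/w_k)^{\pm1}$ contribute, since the other terms increase the total depth of the remaining particles. Thus $A_{L+1}$ is the integral, against $\rho_{F_{L+1}\cap I}$, of the product of the factors $|w_k-y_i|^2$ in $\Omega$. Iterating \eqref{eq:recursion}, we obtain a main term in which a nonnegative function is integrated against a bounded probability density. At least half the mass of this density lies where all the points are separated by some $c_d>0$.

On that set, \eqref{eq:block} shows that $X_k$ is within $1$ of the corresponding centered Gaussian walk, provided $t_L^-$ is large. Put $r_l=|F_1|+\dots+|F_l|$ and $T_{L+1}=1$. Lemma \ref{lem:walk}(b) gives $\pi_l\gg(T_{l+1}/T_l)^{r_l/2}$ there. So the main term is
\[
\gg\prod_{l\le L}(T_{l+1}/T_l)^{r_l/2}\asymp\prod_sT(s)^{-1/2}.
\]
Lemma \ref{lem:walk}(a) gives $\pi_l\ll\Lambda(z^{\le l})^{O(1)}(T_{l+1}/T_l)^{r_l/2}$ everywhere. The error made at step $l$ is multiplied by $\pi_1\cdots\pi_{l-1}$, so its relative size is $T_l^{O(1)}e^{-T_l}=o(1)$. This proves the proposition for $\Xi_0$. The same recursion with $V[G_l]$ in both slots gives $\|\Xi_0\|_2\ll1$, since $0\le\phi_l\le1$.

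Now suppose that the set $F_0$ of remote particles is nonempty. Pair \eqref{eq:lagrange} with $\psi_S$ and apply Cauchy--Schwarz to each of its at most $N^d$ terms. By \eqref{eq:error} under $\nu_S$, replacing $\varpi$ by $\tilde\varpi$ changes the correlation by $e^{O(T_1)-T_1^2}$. Next apply Lemma \ref{lem:deep} to the remote variables $y$ alone, with $b=N(\log N)^{O(1)}$. For a suitable symmetric $\Theta$, we get $\|\Xi_0\|_2^2=\int\|\Theta\|^2\rho_{F_0}$, and the correlations with and without $\tilde\varpi$ differ by
\[
\pm\int\Big\langle\Big(1-\prod_i\tilde\varpi(y_i;p+v(y))\Big)\Theta(y),\psi_{S\setminus F_0}\Big\rangle\rho_{F_0}(y)\,dy.
\]
Since $\rho_{F_0}$ is bounded, Markov's inequality shows that $\prod_i\varpi\ne1$ with probability $O(N/M_0)$ under $\rho_{F_0}\otimes\nu_{S\setminus F_0}$. By Cauchy--Schwarz the difference is $O((\log N)^{-5d})$. The main term is $\gg(\log N)^{-d}$, so the proof is complete.
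\end{proof}

\subsection{High moments for one defect}
In this subsection we fix a defect $s\in F_l$ with $l\le L$, and write $\ep=\ep(s)$, $T=T_l$ and $\Phi=\Phi_l^\ep$. Errors of size $e^{O(T)-T^2}$ are called negligible. We begin with a Gaussian estimate.

\begin{lemma}\label{lem:tree}
Fix $k\ge1$ and let $M\le e^TT^{O(1)}$. Give each coordinate of $y\in\T^k$ the sign $\ep$. Then
\[
\int\prod_{j<i}\min(M,|y_i-y_j|^{-1})^2\ \E\prod_{i\le k}\Phi(y_i;\g+v(y))\,dy\ll T^{-k/2}.
\]
\end{lemma}

\begin{proof}
By the symmetry of $\g$ we may take $\ep=1$. Put
\[
\tau_{ij}=\Big\lfloor\min\Big(T,\log\frac2{|y_i-y_j|}\Big)\Big\rfloor,\qquad\tau_i=\max_{j<i}\tau_{ij},\qquad\tau_1=0,\qquad\tau=\max_i\tau_i,
\]
and let $\Sigma=\sum_{j<i}\tau_{ij}$ and $\Sigma'=\sum_{j<i}\min(\tau_j,\tau_{ij})$. The first product in the integrand is $\ll(2+\tau)^{O(1)}e^{2\Sigma}$. Write $W_u^i=W_u(y_i;\g)$. By \eqref{eq:support} and \eqref{eq:block}, the second product vanishes unless
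\begin{equation}\label{eq:tree}
W_u^i\le-u^{1/4}-\sum_{j\ne i}\min(u,\tau_{ij})+O(\log(2+u))\qquad(i\le k,\ u\le T).
\end{equation}
In particular $W_u^i\le O(1)$. Given the increments up to time $\tau$, the probability of this is
\[
\ll(2+\tau)^{O(1)}T^{-k/2}\prod_i(1+|W_\tau^i|).
\]
This follows from Lemma \ref{lem:walk}(a) if $\tau\le T/2$, and is trivial otherwise.

Now put $H=\sum_iW^i_{\tau_i}$. By \eqref{eq:block}, its variance is $\frac12\sum_i\tau_i+\Sigma'+O(\log(2+\tau))$. Condition \eqref{eq:tree} implies
\[
1\ll(2+\tau)^{O(1)}\exp(-2H-2\tau^{1/4}-2\Sigma-2\Sigma').
\]
We insert this factor and take expectations. Tilting by $e^{-2H}$ shifts each $W_\tau^i$ by $O(1+\tau)$, so the integrand is
\[
\ll T^{-k/2}(2+\tau)^{O(1)}\exp\Big(\sum_i\tau_i-2\tau^{1/4}\Big).
\]
The set of $y$ with given $\tau_2,\dots,\tau_k$ has measure $O(e^{-\sum\tau_i})$. Summing over these values proves the lemma.
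\end{proof}

\begin{proposition}\label{prop:moments}
For fixed integers $h$ and $n\ge3$, we have $\big\|\int y^{\ep s+h}\omega_s\,d\xi^\ep\big\|_n\ll T^{-1/4}$.
\end{proposition}

\begin{proof}
Put $d\mu=y^{\ep s+h}\omega_s\,d\xi^\ep$. Let $M=M_0$ if $s$ is remote, and $M=\lfloor e^T/T\rfloor$ otherwise. Define
\[
Z_k=\int\prod_{j<i}\big(1-K_M(y_i/y_j)\big)\,d\mu^{\otimes k},\qquad C_k=\sum_\Gamma\int\prod_{ij\in\Gamma}\big(-K_M(y_i/y_j)\big)\,d\mu^{\otimes k},
\]
where $\Gamma$ runs over the connected graphs on $\{1,\dots,k\}$. We must bound $C_1=\int d\mu$. Expanding the product gives Mayer's formal identity $\sum_{k\ge0}Z_kt^k/k!=\exp\sum_{k\ge1}C_kt^k/k!$.

\emph{Step 1: an algebraic inequality.} For arbitrary complex numbers related by this identity,
\begin{equation}\label{eq:mayer}
|C_1|\ll_n\sum_{k=n}^{2n}\big(|Z_k|^{1/k}+|C_k|^{1/k}\big).
\end{equation}
By homogeneity and compactness, it suffices to check that the right side vanishes only when $C_1=\dots=C_{2n}=0$. If it vanishes, then the coefficients of orders $n,\dots,2n$ of $f=e^P$ are zero, where $P=\sum_{k<n}C_kt^k/k!$. The recurrence given by $f'=P'f$ makes all later coefficients zero. So $e^P$ is a polynomial, and $P=0$.

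By \eqref{eq:mayer}, it remains to prove, for fixed $k\ge3$, that
\begin{equation}\label{eq:goals}
\E_I|Z_k|^2\ll T^{-k/2},\qquad\E_I|C_k|\ll T^{O(1)}e^{-T^{1/4}}.
\end{equation}

\emph{Step 2: the bound for $Z_k$.} Let $\Delta$ denote the Vandermonde determinant. We have
\[
\Delta(x)\prod_iQ(y_i)=\pm\frac{\Delta(y,x)}{\Delta(y)},\qquad\frac{\Delta(x)}{\prod_iQ'(y_i)}=\pm\frac{\Delta(x\setminus y)}{\Delta(y)}.
\]
In the second identity the $y_i$ are distinct eigenvalues, and the sign varies as in the Laplace expansion. Put $I'=\{0,\dots,N-\ep k-1\}$ and
\[
G(y;p)=\frac{\prod_{j<i}(1-K_M(y_i/y_j))}{\Delta(y)}\prod_iy_i^{\ep s+h}\omega_s(y_i).
\]
The fraction is a Laurent polynomial, bounded by $\prod_{j<i}\min(M,|y_i-y_j|^{-1})$.

If $s$ is remote, replace $\varpi$ by $\tilde\varpi$. By the second identity, the change in $Z_k\psi_I$ is a sum of at most $N^k$ terms, each negligible in $L^2$ by \eqref{eq:error}. In all cases $G$ is now a polynomial, and the two identities give $Z_k\psi_I=\pm\sum_\s G_\s(p)c_\s\psi_{I'}$. All weights and changes of exponent are $o(\delta(s))$. Therefore \eqref{eq:commute} and Lemma \ref{lem:deep} give
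\[
\E_I|Z_k|^2\le k!\int\E_{I'}|G(y;p+v(y))|^2\,dy.
\]
Up to a negligible error, we may bound any factors $\tilde\varpi$ by $1$. Lemma \ref{lem:shallow}(a) then replaces $p$ by $\g$, and \eqref{eq:error} replaces $\tilde\Phi^2$ by $\Phi^2\le\Phi$. Lemma \ref{lem:tree} gives the first bound in \eqref{eq:goals}.

\emph{Step 3: the bound for $C_k$ when $s$ is not remote.} Put $a=\delta(s)$, so that $e^T\ll a\le e^TT^{O(1)}$. Fix a smooth function $\gamma$, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. In $C_k$, the measure $y^{\ep s}d\xi^\ep$ is only integrated against Laurent polynomials of degree $o(a)$. It may therefore be replaced by the density
\[
\zeta(y)=\sum_j\gamma(j/a)\,y^{-j}\int z^{\ep s+j}\,d\xi^\ep(z).
\]
Bound each graph by a spanning tree, and use $\int K_M=1/M$ and the AM--GM inequality. This gives $|C_k|\ll M^{1-k}\int|\tilde\Phi\zeta|^kdy$.

The integrals in $\zeta$ are, up to sign, Laurent coefficients of $Q^{-\ep}$. Compute them on the circle of radius $e^{1/a}$ if $s$ is nearer to the right end of $I$, and of radius $e^{-1/a}$ otherwise. Since $\gamma$ is smooth, for every $B$ we get
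\[
|\zeta(y)|\ll_B\int\frac{a\,e^{\ep Y^*(y')}}{(1+a|y-y'|)^B}\,dy',\qquad Y^*(y')=\Re\sum_{j\ge1}e^{-j/a}\frac{p_j\bar y'^j}j.
\]
By Lemma \ref{lem:szego}, all fixed moments of $\zeta(y)$ are $e^{O(T)}$, so we may replace $\tilde\Phi$ by $\Phi$. By \eqref{eq:support} and the same lemma,
\begin{align*}
\E_I\big[\Phi(y)^ke^{k\ep Y^*(y')}\big]&\ll e^{(k-2)(T-T^{1/4})}\,\E_I\exp\big(k\ep Y^*(y')-(k-2)\ep W_T(y)\big)\\
&\ll e^{(k-1)T-(k-2)T^{1/4}}\big(T(2+a|y-y'|)\big)^{O(1)}.
\end{align*}
Indeed, a frequency $j\le a/(1+a|y-y'|)$ that occurs in $W_T$ contributes $1/j+O(1/a+|y-y'|)$ to the exponent in Lemma \ref{lem:szego}. All other frequencies contribute $O(\log T+\log(2+a|y-y'|))$ in total. Taking $B$ large and using Minkowski's inequality proves the second bound in \eqref{eq:goals}.

\emph{Step 4: the bound for $C_k$ when $s$ is remote.} On the support of $\mu$ we have $\sum_jK_M(x_i/x_j)\le1.4$. The spanning tree argument gives $|C_k|\ll\sum_i|\mu(\{x_i\})|^k$. By Weyl's integration formula,
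\[
\E_I\sum_i|\mu(\{x_i\})|^k=\int\E_{U(N-1)}\Big[|\omega_s(y;p+v(y))|^k\prod_{j\le N-1}|y-x_j|^{2-k}\Big]dy.
\]
Where $\varpi\ne0$, every $|y-x_j|$ is at least $c/M$, for an absolute $c>0$. So $\prod_j|y-x_j|^{-1}=\exp\sum_jf(x_j)$ there, with $f(x)=-\log\max(|y-x|,c/M)$. This function satisfies
\[
\hat f(0)\le0,\qquad\hat f(j)=\frac{\bar y^j}{2j}+O\Big(\frac1M\Big),\qquad\hat f(j)\ll\frac M{j^2}\qquad(j\ge1).
\]
Apply Lemma \ref{lem:szego} with $N-1$ in place of $N$. It first shows that replacing $\tilde\Phi$ by $\Phi$ is negligible. Since $M\le e^TT^{O(1)}$, it also gives
\[
\E_{U(N-1)}\exp\Big((k-2)\Big(\sum_jf(x_j)-W_T(y;p)\Big)\Big)\le T^{O(1)}.
\]
By \eqref{eq:support}, $\Phi(y;p+v(y))\ne0$ forces $W_T(y;p)\le-T^{1/4}+O(\log T)$. This proves the second bound in \eqref{eq:goals} in the remaining case.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Expand the Laurent polynomial $\Omega\mathcal C$. This writes $\Xi$ as a linear combination, of bounded length and with bounded coefficients, of products
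\[
\prod_{s\in S\triangle I}\int y^{\ep(s)s+h_s}\omega_s\,d\xi^{\ep(s)},\qquad h_s=O(1).
\]
For $s\in F_{L+1}$, the factor is zero or has the modulus of $\tr(\Sym^kU_N)$ or $\tr(\wedge^kU_N)$ with $k$ bounded. Its $L^n$ norms are bounded by \eqref{eq:tame}. Proposition \ref{prop:moments} covers all the other factors. H\"older's inequality therefore gives $\|\Xi\|_3\ll\prod_sT(s)^{-1/4}$. With Proposition \ref{prop:corr}, we conclude that
\[
\|\chi_\lambda\|_{3/2}\ge\frac{|\E_I[\Xi\overline{\chi_\lambda}]|}{\|\Xi\|_3}\gg\prod_{s\in S\triangle I}T(s)^{-1/4}.
\]
This proves the lower bound, and with it Theorem \ref{thm:main}. \qed

\end{document}
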